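\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ain}{\mathbb{A}_{\mathrm{in}}}
\newcommand{\Yin}{Y_{\mathrm{in}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
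\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\kk}{\Bbbk}
\newcommand{\qp}{\varpi}
\newcommand{\htt}{\mathrm{ht}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\Past}{\mathrm{Past}}
\newcommand{\Fut}{\mathrm{Fut}}
\newcommand{\SL}{\mathrm{SL}}

\title{Unitary representations of split Kac-Moody groups\\ over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the irreducible unitary representations having a vector fixed by a congruence subgroup, for a split Kac-Moody group of indefinite type over a non-Archimedean local field equipped with H\'ebert's topology. We deduce which Iwahori-Hecke modules they give, and we answer negatively H\'ebert's question on smooth principal series. The main tool is a theorem on pairs of points of the masure which lie in no common apartment.
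\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from representation theory}

For a split reductive group over a non-Archimedean local field $\cK$, the irreducible smooth representations with Iwahori-fixed vectors correspond bijectively to the simple modules of the Iwahori-Hecke algebra. Now let $G=\fG(\cK)$ be a minimal split Kac-Moody group with infinite Weyl group $W^v$. It still has a subgroup $K=\fG^{\min}(\cO)$ of integral points, congruence subgroups $K_n$ and an Iwahori subgroup $K_I$. Braverman, Kazhdan and Patnaik \cite{BKP} (in affine type) and Bardy-Panse, Gaussent and Rousseau \cite{BGR} attached to it an Iwahori-Hecke algebra $\cH_I$, which consists of functions supported on a proper subsemigroup $G^+$ of $G$. The principal series modules $I_\tau$ of $\cH_I$ were studied by H\'ebert in \cite{Hps}.

In \cite{Htop}, H\'ebert constructed a group topology $\sT$ on $G$ for which all these subgroups are open. His aim was to approach the following two questions.
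\begin{itemize}
\item[(Q1)] Do the simple $\cH_I$-modules come from irreducible representations of $G$?
\item[(Q2)] Let $\widehat{I(\tau)}$ be the representation of $G$ induced from an unramified character of the Borel subgroup, with no regularity condition. When $I_\tau$ is simple, does the smooth part of $\widehat{I(\tau)}$ have an irreducible subrepresentation containing the $K_I$-fixed vectors?
\end{itemize}
Two obstacles stand in the way. The group $G$ has no compact open subgroup. Moreover the Cartan decomposition describes only $G^+$ and its inverse: two points of the masure $\I$, which replaces the Bruhat-Tits building, need not lie in a common apartment. A matrix coefficient, however, has to be controlled on the whole of $G$.

In this paper we overcome both obstacles for unitary representations of groups of indefinite type, and we settle (Q1) for these representations. We also settle (Q2), in both affine and indefinite type.

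\subsection{Unitary dual, masure and main results}

We assume that the Kac-Moody matrix is indecomposable. Let $\qp$ be a uniformizer of $\cK$, $q$ the residue cardinality, $\cZ$ the center of $G$ and $G'$ the subgroup generated by the root subgroups. One has $K\cZ=K\times \Yin$, where $\Yin$ is the lattice of central cocharacters. Unitary representations are strongly continuous for $\sT$.

\begin{Theorem}\label{t_intro_dual}(see Theorem~\ref{t_imprimitivity} and Corollaries~\ref{c_depth} and \ref{c_Hecke}) Assume that $G$ is of indefinite type.
\begin{enumerate}
\item The irreducible unitary representations of $G$ of dimension $>1$ with a nonzero $K_n$-fixed vector are exactly the
\[\Ind_{K\cZ}^G(\sigma\otimes\chi),\]
where $\sigma$ is an irreducible unitary representation of the discrete group $\fG^{\min}(\cO/\qp^n\cO)$ and $\chi$ is a unitary character of $\Yin$. The pair $(\sigma,\chi)$ is determined up to equivalence.
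\item Those with a nonzero $K_I$-fixed vector are determined by their $K_I$-fixed vectors, regarded as an irreducible module over the subalgebra $\cH_q(W^v)\otimes\C[\Yin]$ of $\cH_I$. The averaging operators of all the other double cosets vanish.
\end{enumerate}
\end{Theorem}

There is thus a Borel-Matsumoto correspondence for the unitary representations of $G$, but it involves the Hecke algebra $\cH_q(W^v)$ of the Weyl group instead of $\cH_I$. There are no Satake parameters. For instance $E_{10}(\Q_p)$ has exactly two spherical irreducible unitary representations, the trivial one and $\ell^2(G/K)$. Theorem~\ref{t_imprimitivity} gives a similar classification at every point of $\I$.

The next theorem needs no hypothesis on the representation. It says that the unitary representations of $G$ behave like supercuspidal ones.

\begin{Theorem}\label{t_intro_all}(see Theorem~\ref{t_orthogonality} and Corollaries~\ref{c_cuspidal} and \ref{c_subgroups}) Assume that $G$ is of indefinite type.
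\begin{enumerate}
\item In a unitary representation without nonzero $G'$-fixed vectors, the matrix coefficients of smooth vectors have compact support modulo $\cZ$ on every Levi subgroup of finite type.
\item The pair $(G,G')$ has Kazhdan's property (T).
\item A subgroup of $G$ containing some $K_n$ either contains $G'$ or is contained in $K\cZ$. In particular $K\cZ$ is a maximal subgroup of $G$ if $G=G'\cZ$.
\end{enumerate}
\end{Theorem}

The answer to (Q2) is negative for every $\tau$. Let $B$ be the Borel subgroup and $f_\tau$ the $K_I$-fixed element of $\widehat{I(\tau)}$ with support $BK_I$ and value $1$ at $1$.

\begin{Theorem}\label{t_intro_ps}(see Theorem~\ref{t_principal}) Assume that $G$ is of affine or indefinite type. The representation of $G$ generated by $f_\tau$ is compactly induced from a character of $K_I\cZ$. It is reducible, and it depends only on the restriction of $\tau$ to $\cZ$.
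\end{Theorem}

Theorems~\ref{t_intro_dual} and \ref{t_intro_all} rest on a property of masures. Let $\Tb$ be the closure of the Tits cone. We extend the preorder defined by $\Tb$ on each apartment to a preorder $\preceq$ on $\I$. We show that a failure of $y\preceq x$ can always be seen inside one apartment, even when no apartment contains $x$ and $y$.

\begin{Theorem}\label{t_intro_masure}(see Theorem~\ref{t_crossing}) Assume that $G$ is of indefinite type and that $y\not\preceq x$. Let $\fq^-$ be a negative sector based at $y$ and $\fq^+$ a positive sector based at $x$. Then there exist $y'\in\fq^-$ and $x'\in\fq^+$ which lie in a common apartment and satisfy $y'\not\preceq x'$.
\end{Theorem}

Once this is known, the apartment containing $x'$ and $y'$ provides infinitely many copies of $\SL_2(\cK)$, in whose trees the two points are further and further apart. An estimate valid for all unitary representations of $\SL_2(\cK)$ then forces matrix coefficients to be exactly zero.

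\medskip

Let us place these results among earlier ones. Rousseau's theorem on the Tits preorder \cite[Th\'eor\`eme 5.9]{Rma} gives a common apartment for two points joined by a chain of increasing segments, and \cite{Hax1} completes it in affine type. Neither reaches beyond the Tits cone. We use H\'ebert's description of intersections of apartments \cite{Hax2} and the foldings of Gaussent and Rousseau \cite{GR}. The function $L$ of \ref{ss_foldings} is modelled on the length function of Muthiah and Orr \cite{MO}.

Theorem~\ref{t_intro_all}~(1) is a strong form of the Howe-Moore theorem \cite{HM}, and its proof uses Mautner's argument. Point (3) is an analogue of a theorem of Tits \cite{Pr}. For the locally compact Kac-Moody groups over \emph{finite} fields, open subgroups were described by Caprace and Marquis \cite{CM}, and the Howe-Moore property is studied by Caprace and Thom \cite{CT}. Property (T) was proved by Hartnick and K\"ohl \cite{HK} for $2$-spherical groups over local fields, with the finer Kac-Peterson topology. Point (2) includes all the indefinite groups which are not $2$-spherical. The idea of classifying unitary representations of a non-Archimedean group through the orthogonality of spaces of fixed vectors appears in the work of Tsankov \cite{Ts} and of Barritault, Jahel and Joseph \cite{BJJ}.

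We do not classify all the irreducible unitary representations, only those with a vector centred at a point of $\I$ in the sense of \ref{ss_past}. Nor do we classify the non-unitary smooth ones. Theorem~\ref{t_intro_ps} concerns irreducibility in the algebraic sense, and does not exclude a positive answer to (Q1) in a category where infinite sums of translates are allowed.

\medskip

Section~\ref{s_prelim} collects what we need on $G$, $\I$ and $\sT$. Theorem~\ref{t_intro_masure} is proved in Section~\ref{s_crossing}. Section~\ref{s_coeff} deals with matrix coefficients and Section~\ref{s_dual} with the classification. Section~\ref{s_principal} treats the principal series, and ends with an example showing that Theorem~\ref{t_intro_dual} fails in affine type.

\section{Kac-Moody groups and masures}\label{s_prelim}

This section fixes the notation, which is mostly that of \cite{Htop}, and lists the known results that we use. Numbers of statements in \cite{Htop} refer to its arXiv version.

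\subsection{Standard apartment}

Let $(A,X,Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be a root generating system. Throughout, \emph{the families $(\alpha_i)$ and $(\alpha_i^\vee)$ are free, and $A$ is indecomposable and not of finite type}. We write $\Phi=\Phi_+\sqcup\Phi_-$ for the real roots, $\Delta=\Delta_+\sqcup\Delta_-$ for all the roots and $\htt$ for the height. Let $\A=Y\otimes\R$ and
\[C^v_f=\{v\in\A\mid \alpha_i(v)>0,\ \forall i\in I\},\qquad \Ain=\bigcap_{i\in I}\ker\alpha_i,\qquad \Yin=Y\cap\Ain.\]
The \textbf{Tits cone} $\T=W^v.\overline{C^v_f}$ is convex. It is the set of vectors on which only finitely many elements of $\Phi_+$ are negative \cite[Proposition 3.12]{Kac}.

\begin{Lemma}\label{l_cone}
Let $v\in\A$.
\begin{enumerate}
\item If $v\notin\Tb$, then $\inf_{\gamma\in\Phi_+}\gamma(v)=-\infty$.
\item If $\gamma(v)=0$ for all but finitely many $\gamma\in\Phi$, then $v\in\Ain$.
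\item Assume that $A$ is indefinite. If $v\in\Tb$, then
\[S(v):=\sum_{\gamma\in\Phi_+}\max(0,-\gamma(v))<\infty.\]
Moreover $\Tb\cap-\Tb=\Ain$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Take $\lambda$ with $\alpha_i(\lambda)=1$ for all $i$. If the $\gamma(v)$ are bounded below and $\epsilon>0$, then $\gamma(v+\epsilon\lambda)=\gamma(v)+\epsilon\,\htt(\gamma)$ is negative for only finitely many $\gamma\in\Phi_+$. Hence $v+\epsilon\lambda\in\T$ and $v\in\Tb$.

2) The vectors with this property form a $W^v$-stable subspace. If one of them is not killed by $\alpha_i$, the subspace contains $\alpha_i^\vee$, hence all simple coroots since $A$ is indecomposable. But every real root is nonzero on some simple coroot, and $\Phi$ is infinite.

3) By \cite[Theorem 4.3]{Kac} there is $\theta\in\sum_i\R_{>0}\alpha_i$ with $\theta(\alpha_i^\vee)\leq-1$ for all $i$. We show that $S(v)\leq\theta(v)$ for $v\in\T$, by induction on the number of positive real roots which are negative on $v$. This is clear on $\overline{C^v_f}$. If $\alpha_i(v)<0$, then
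\[S(r_i.v)=S(v)-|\alpha_i(v)|\quad\text{and}\quad\theta(r_i.v)\leq\theta(v)-|\alpha_i(v)|,\]
which gives the induction step. As $S$ is lower semicontinuous, $S\leq\theta$ on $\Tb$. If $\pm v\in\Tb$, then $S(v)+S(-v)\leq0$, so $v\in\Ain$.
\end{proof}

\subsection{The group and its masure}

Let $\cK$ be a field with a valuation $\omega$ such that $\omega(\cK^*)=\Z$. Let $\cO$ be its ring of integers, $\qp$ a uniformizer and $\kk$ the residue field. We assume that $\cK$ is local only where this is stated.

Let $G=\fG(\cK)$ be the minimal split Kac-Moody group, $T=\fT(\cK)$ its torus and $U_\alpha=x_\alpha(\cK)$, for $\alpha\in\Phi$, its root subgroups. Set $U^\pm=\langle U_\alpha\mid\alpha\in\Phi_\pm\rangle$, $B=TU^+$ and $U_{\alpha,m}=x_\alpha(\qp^m\cO)$. The subgroup $G'=\langle U_{\pm\alpha_i}\mid i\in I\rangle$ is normal and contains all the $U_\alpha$, and $G/G'$ is abelian. The center of $G$ is $\cZ=\{t\in T\mid\alpha_i(t)=1,\ \forall i\}$. Let $\tilde r_i\in G'$ be the standard lift of $r_i$ and $N=\langle T,\tilde r_i\mid i\in I\rangle$.

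Each $u\in U^\pm$ is uniquely a product $\prod_{\alpha\in\Delta_\pm}X_\alpha(c_\alpha)$ in Mathieu's completion, taken in order of increasing $|\htt(\alpha)|$, with $c_\alpha\in\mathfrak{g}_{\alpha,\Z}\otimes\cK$. We call the $c_\alpha$ the \textbf{coordinates} of $u$. If $s$ is the coordinate of $u$ at $\pm\alpha_i$, then
\begin{equation}\label{e_split}
u=u'x_{\pm\alpha_i}(s),\quad\text{with }\tilde r_iu'\tilde r_i^{-1}\in U^\pm.
\end{equation}
Let $U^\pm(d)$ be the set of $u\in U^\pm$ whose coordinates vanish for $|\htt(\alpha)|<d$. It is a normal subgroup of $TU^\pm$, and $[U^\pm,U^\pm(d)]\subset U^\pm(d+1)$. Multiplying by an element of $U^\pm(d)$ does not change the coordinates with $|\htt(\alpha)|<d$. These subgroups are the traces on $G$ of a basis of identity neighbourhoods in the completed groups (see \cite{Rgr} and \cite[Chapter 8]{Ma}), so that
\begin{equation}\label{e_deep}
\forall g\in G,\ \forall d,\ \exists d',\qquad gU^\pm(d')g^{-1}\subset U^\pm(d).
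\end{equation}

The group $G$ acts on its masure $\I=G.\A$ \cite{GR,Rgr}. The stabilizer of $\A$ is $N$, which acts through a surjection $\nu:N\to W^v\ltimes Y$ with kernel $\fT(\cO)$. An element $t\in T$ translates by the vector $\nu(t)$ such that $\chi(\nu(t))=-\omega(\chi(t))$ for $\chi\in X$. A \textbf{half-apartment} of $\A$ is a set $D(\alpha,m)=\{\alpha+m\geq0\}$ with $\alpha\in\Phi$ and $m\in\Z$. Its boundary is a \textbf{wall}, and $r_M\in\nu(N)$ is the reflection in the wall $M$. A positive (resp. negative) \textbf{sector} based at $g.a$ is a set $g.(a+C^v_f)$ (resp. $g.(a-C^v_f)$), and an \textbf{alcove} is the germ of a sector at its base point.

We write $G_x$ for the fixator of $x\in\I$, and $\Fix(g)$ for the set of points \emph{of $\A$} fixed by $g$. We use the following facts, for which we refer to \cite[2.3]{Htop} unless otherwise indicated.
\begin{itemize}
\item[(M1)] For $g\in G$, the set $\A\cap g^{-1}.\A$ is a finite intersection of half-apartments \cite{Hax2}, and $g$ agrees on it with an element of $N$. Hence $\Fix(g)$ is closed and convex. If $\Fix(g)$ has nonempty interior, it equals $\A\cap g^{-1}.\A$.
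\item[(M2)] One has $\Fix(x_\alpha(s))=D(\alpha,\omega(s))$, and $U_{\alpha,m}$ is transitive on the apartments containing $D(\alpha,m)$. If an alcove has a panel in the wall of a half-apartment, then some apartment contains both \cite[Proposition 2.9]{Rma}.
\item[(M3)] An element $u\in U^\pm$ fixes $z\in\A$ if and only if $\omega(c_\alpha)+\alpha(z)\geq0$ for all its coordinates. It fixes some translate of $\pm C^v_f$. One has $G_z=(U^+\cap G_z)(U^-\cap G_z)(N\cap G_z)$.
\item[(M4)] Each $U^\pm$-orbit of points, or of alcoves, meets $\A$ exactly once. This defines the retractions $\rho_{\pm\infty}$ onto $\A$.
\end{itemize}
Let $s\neq0$ and let $M$ be the wall of $D(\beta,\omega(s))$. A computation in $\SL_2$ gives $s'\in\cK$, with $\omega(s')=-\omega(s)$, such that
\begin{equation}\label{e_fold}
x_\beta(s).z=x_{-\beta}(s').r_M(z)\quad\text{for all }z\in D(-\beta,-\omega(s)).
\end{equation}

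By (M3), $G_{a+v}=G_a$ for $a\in\A$ and $v\in\Ain$. So $g.a+v:=g.(a+v)$ defines an action of $\Ain$ on $\I$ which commutes with $G$. Let $\tilde G_x$ be the stabilizer of $x+\Ain$ and let $K=G_0$. Then $\tilde G_0=K\cZ=K\times\Yin$, where $\mu\in\Yin$ is identified with $\mu(\qp)$.

\subsection{Topology and congruence subgroups}\label{ss_topology}

For $\lambda\in Y\cap C^v_f$, H\'ebert defines a subgroup $\cV_\lambda$. It is the product of $U^+\cap G_{-\lambda}$, of $U^-\cap G_\lambda$ and of a congruence subgroup of $\fT(\cO)$. The $\cV_{n\lambda}$ form a basis of identity neighbourhoods for a Hausdorff group topology $\sT$ \cite[Theorem 4.8]{Htop}, and the $G_x$ are open \cite[Proposition 5.7]{Htop}. Every open subgroup contains $U_{\alpha,m}$ for $m$ large, depending on $\alpha$. It also contains $\gamma^\vee(1+\qp^c\cO)$ for all $\gamma\in\Phi$, for some $c\geq1$ which does not depend on $\gamma$.

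By \cite[3.1]{Htop}, $K=\fG^{\min}(\cO)$, and reduction gives a surjection $K\to\fG^{\min}(\cO/\qp^n\cO)$. Its kernel $K_n$ is open. It contains the elements of $U^\pm$ all of whose coordinates are divisible by $\qp^n$.

The Iwahori subgroup $K_I$ is the fixator of the germ of $C^v_f$ at $0$. By \cite[3.2]{Htop}, we have $K_1\subset K_I$ and
\begin{equation}\label{e_Iwahori}
K_I=U_I^-(B\cap K),\quad\text{where }U_I^-:=K_I\cap U^-=K_1\cap U^-.
\end{equation}
The group $U^-_I$ consists of the elements of $U^-$ whose coordinates are all divisible by $\qp$. The image of $K_I$ in $K/K_1=\fG(\kk)$ is the Borel subgroup $\fB(\kk)$ (see also \cite{Hbook}).

\section{Crossing the boundary of the Tits cone}\label{s_crossing}

In this section we define $\preceq$ and prove Theorem~\ref{t_intro_masure}. We slide a point along a line, keeping it in an apartment with a fixed alcove. The apartment has to be changed at certain walls, and the point is to show that these changes cannot accumulate before we leave the closed Tits cone.

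\subsection{Two lemmas on walls}

Both lemmas are essentially known (see \cite[Section 3]{Hax2}). We prove them in the form that we need.

\begin{Lemma}\label{l_wall}
Let $h\in G$ be such that $\Fix(h)$ has nonempty interior. Let $z$ be a boundary point of $\Fix(h)$ which lies on at most one wall. Then $\Fix(h)$ coincides near $z$ with a half-apartment $D(\beta,m)$ whose wall contains $z$. Moreover
\[h=x_\beta(s)h'=h''x_\beta(s'),\]
where $\omega(s)=\omega(s')=m$ and $h',h''$ fix a neighbourhood of $z$ in $\A$.
\end{Lemma}

\begin{proof}
The first assertion follows from (M1). Let $M$ be the wall of $D=D(\beta,m)$. Let $C$ be an alcove of $\A$ based at $z$, not contained in $D$, with a panel in $M$. This panel is fixed by $h$. By (M2) there is $s$, with $\omega(s)\geq m$, such that $h'=x_\beta(s)^{-1}h$ sends $C$ into $\A$. Since $h'$ fixes $D$ near $z$, it also fixes $C$, by (M1). So $\Fix(h')$ has points arbitrarily near $z$ on both sides of $M$, and the first assertion shows that $z$ is interior to it. As $z$ is not interior to $\Fix(h)$, we have $\omega(s)=m$. For the second factorization, apply the first one to $h^{-1}$.
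\end{proof}

If $\cM$ is a finite set of walls, its \textbf{cells} are the connected components of $\A\setminus\bigcup_{M\in\cM}M$.

\begin{Lemma}\label{l_cells}
Let $g\in G$ and $\epsilon\in\{+,-\}$. There is a finite set of walls such that, on the closure of each cell, $g$ agrees with an element of $U^\epsilon N$. In particular $\rho_{\epsilon\infty}\circ g:\A\to\A$ is continuous, and is given on each closed cell by an element of $\nu(N)$.
\end{Lemma}

\begin{proof}
Take $\epsilon=+$. The property holds for $g=1$ and is stable under left multiplication by $B$. It suffices to show that it is stable under left multiplication by $\tilde r_i$. Suppose that $g$ agrees with $un$ on a closed cell. By \eqref{e_split}, $\tilde r_iun=u_1x_{-\alpha_i}(s)n_1$ with $u_1\in U^+$, $s\in\cK$ and $n_1\in N$. If $s\neq0$, then $x_{-\alpha_i}(s)$ acts trivially on one side of a wall $M$, and as an element of $U_{\alpha_i}N$ on the other side, by \eqref{e_fold}. We add $n_1^{-1}.M$ to the set of walls.
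\end{proof}

\subsection{The closed Tits preorder}

For $x,y\in\I$ we write $y\preceq x$ if
\[\rho_{-\infty}(g.x)-\rho_{-\infty}(g.y)\in\Tb\quad\text{for all }g\in G.\]
This is a $G$-invariant preorder. To study it, we first show that retractions separate points.

\begin{Lemma}\label{l_separation}
Let $a\in\A$ and $y\in\I$. Assume that $\rho_{-\infty}(n.y)\in n.a+\Ain$ for all $n$ in the group generated by the $\tilde r_i$. Then $y\in a+\Ain$.
\end{Lemma}

\begin{proof}
After translating $a$ by an element of $\Ain$, we have $y=u.a$ with $u\in U^-$. Suppose that $u$ does not fix $a$. By (M1), some facet of the polyhedron $\Fix(u)$ is supported by a half-apartment $\{\gamma\leq m\}$ which does not contain $a$. As $\Fix(u)$ contains a translate of $-C^v_f$, we have $\gamma\in\Phi_+$.

Let $i\in I$. Write $u=u'x_{-\alpha_i}(s)$ as in \eqref{e_split} and set $u''=\tilde r_iu'\tilde r_i^{-1}\in U^-$. Then $\tilde r_i.y=u''x_{\alpha_i}(\pm s).(r_i.a)$. If $x_{-\alpha_i}(s)$ did not fix $a$, then by \eqref{e_fold} the point $\rho_{-\infty}(\tilde r_i.y)$ would differ from $r_i.a$ by a nonzero multiple of $\alpha_i^\vee$, which is not in $\Ain$. So $x_{-\alpha_i}(s)$ fixes $a$, and $\tilde r_i.y=u''.(r_i.a)$.

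By (M3), $\Fix(u)=\Fix(u')\cap\Fix(x_{-\alpha_i}(s))$, and the last set contains $a$. Hence $\{\gamma\leq m\}$ supports a facet of $\Fix(u')$. Thus $\{r_i.\gamma\leq m\}$ supports a facet of $\Fix(u'')$ and does not contain $r_i.a$. The data $(r_i.a,\tilde r_i.y,u'',r_i.\gamma)$ satisfy the same hypotheses as $(a,y,u,\gamma)$. By iteration $W^v.\gamma\subset\Phi_+$, which is absurd.
\end{proof}

\begin{Proposition}\label{p_preorder}
\begin{enumerate}
\item For $a,b\in\A$, one has $b\preceq a$ if and only if $a-b\in\Tb$.
\item Assume that $A$ is indefinite. If $y\preceq x$ and $x\preceq y$, then $y\in x+\Ain$.
\end{enumerate}
\end{Proposition}

\begin{proof}
1) The condition is necessary: take $g=1$. Conversely, by Lemma~\ref{l_cells}, the vector $\rho_{-\infty}(g.a)-\rho_{-\infty}(g.b)$ is a convex combination of elements of $W^v.(a-b)$, and $\Tb$ is convex and $W^v$-stable.

2) We may assume that $x\in\A$. Then apply Lemma~\ref{l_cone}~(3) and Lemma~\ref{l_separation}.
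\end{proof}

\subsection{Foldings}\label{ss_foldings}

Fix $e\in\N^*$. Let $\mathcal{C}_e$ be the set of alcoves $C(\mu,w)=\mathrm{germ}_\mu(\mu+w.C^v_f)$, where $w\in W^v$ and $\mu\in\A$ satisfies $\alpha_i(\mu)\in\frac1e\Z$ for all $i$. This set is stable under $N$. Choose $\varrho\in\A^*$ with $\varrho(\alpha_i^\vee)=1$ for all $i$, and define
\[L\big(C(\mu,w)\big)=2e\,\varrho(\mu)-\ell(w).\]
Let $M=\{\gamma=m\}$ be a wall, with $\gamma\in\Phi_+$. We say that a point or an alcove is \textbf{above} $M$ if it lies in $\{\gamma>m\}$, and \textbf{below} $M$ if it lies in $\{\gamma<m\}$. Thus $C(\mu,w)$ is below $M$ if and only if
\begin{equation}\label{e_below}
\gamma(\mu)\leq m-\tfrac1e,\qquad\text{or}\qquad\gamma(\mu)=m\ \text{ and }\ w^{-1}.\gamma\in\Phi_-,
\end{equation}
and it is above $M$ otherwise.

\begin{Lemma}\label{l_length}
If $C\in\mathcal{C}_e$ is above $M$, then $L(r_M.C)\leq L(C)-1$.
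\end{Lemma}

\begin{proof}
Write $C=C(\mu,w)$ and $k=\gamma(\mu)-m$. Then $r_M.C=C(\mu-k\gamma^\vee,r_\gamma w)$. If $k=0$, then $w^{-1}.\gamma\in\Phi_+$, so $\ell(r_\gamma w)>\ell(w)$. Otherwise $k\geq1/e$ and
\[L(r_M.C)\leq L(C)-2\varrho(\gamma^\vee)+\ell(r_\gamma).\]
It remains to see that $\ell(r_\gamma)\leq2\varrho(\gamma^\vee)-1$. This is clear if $\gamma$ is simple. If not, choose $i$ with $\alpha_i(\gamma^\vee)>0$. Then $\gamma'=r_i.\gamma$ is positive, $\varrho(\gamma'^\vee)\leq\varrho(\gamma^\vee)-1$ and $\ell(r_\gamma)\leq\ell(r_{\gamma'})+2$. We conclude by induction.
\end{proof}

\begin{Lemma}\label{l_monotone}
Let $C\in\mathcal{C}_e$ and let $g\in G$ be such that $\Fix(g)$ has nonempty interior. Then $L(\rho_{+\infty}(g.C))\leq L(C)$.
\end{Lemma}

\begin{proof}
Let $\cM$ be given by Lemma~\ref{l_cells}, with $\epsilon=+$. Choose a point $b$, on no wall, in the cell containing $C$. Choose a point $a$, on no wall, in the interior of $\Fix(g)$, such that each point of $[a,b]$ lies on at most one wall. This is possible because the excluded points lie in countably many hyperplanes.

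Let $P_0,\ldots,P_k$ be the cells met successively by $[a,b]$, and let $g$ agree with $u_jn_j\in U^+N$ on $\overline{P_j}$. Then $\nu(n_0)=1$ and $\rho_{+\infty}(g.C)=n_k.C$. It suffices to show that $L(n_{j+1}.C)\leq L(n_j.C)$ for all $j$.

Let $M$ be the wall separating $P_j$ from $P_{j+1}$, and $z$ its intersection with $[a,b]$. The element $h=(u_jn_j)^{-1}g$ fixes $\overline{P_j}$. If it fixes a neighbourhood of $z$, then $\nu(n_{j+1})=\nu(n_j)$. Otherwise Lemma~\ref{l_wall} shows that $g$ agrees near $z$ with an element $u_jx_\beta(s)n_j$, where $D(\beta,\omega(s))$ is the half-apartment with wall $M'=n_j.M$ which contains $n_j.P_j$. If $\beta\in\Phi_+$, we again have $\nu(n_{j+1})=\nu(n_j)$. If $\beta\in\Phi_-$, then $\nu(n_{j+1})=r_{M'}\nu(n_j)$ by \eqref{e_fold}, and $n_j.P_{j+1}$ is above $M'$. Now $C$, $b$ and $P_{j+1}$ are on the same side of $M$. So $n_j.C$ is above $M'$, and Lemma~\ref{l_length} applies.
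\end{proof}

\subsection{The crossing theorem}

A point of $\I$ is \textbf{rational} if it is of the form $g.a$ with $\alpha_i(a)\in\Q$ for all $i$.

\begin{Proposition}\label{p_crossing}
Assume that $A$ is indefinite. Let $\fq^-$ be a negative sector based at a point $y$, and $\fq^+$ a positive sector based at a rational point $x$. Then one of the following holds:
\begin{enumerate}
\item $x$ and $y$ lie in a common apartment and $y\preceq x$;
\item there exist $y'\in\fq^-$ and $x'\in\fq^+$ which lie in a common apartment and satisfy $y'\not\preceq x'$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We may assume that $y\in\A$ and $\fq^-=y-C^v_f$. Choose $\lambda\in C^v_f$ such that, for $t<0$, the point $y_t=y+t\lambda$ lies on at most one wall. This excludes only countably many proper subspaces. Let $C_x$ be the germ of $\fq^+$ at $x$, and choose $e$ such that $C_x\in G.\mathcal{C}_e$.

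\medskip\noindent\emph{Step 1: sliding.} We construct elements $g_n\in G$, alcoves $C_n=C(\mu_n,w_n)\in\mathcal{C}_e$ and times $-\infty=t_0<t_1<\cdots$ such that:
\begin{itemize}
\item $C_x=g_n.C_n$;
\item $y_t$ is interior to $\Fix(g_n)$ for all $t>t_n$ close enough to $t_n$.
\end{itemize}
By (M4) and (M3) we can start with $g_0\in U^-$. Given $g_n$, let $t_{n+1}$ be the supremum of the $t$ such that $g_n$ fixes $y_t$. By (M1), $g_n$ fixes $y_t$ for all real $t$ with $t_n<t\leq t_{n+1}$. If $t_{n+1}\geq0$, we stop.

Otherwise we apply Lemma~\ref{l_wall} at $z=y_{t_{n+1}}$. We obtain a wall $M_n=\{\gamma_n=m_n\}$ through $z$ and a factorization $g_n=g'x_{-\gamma_n}(s)$, where $\omega(s)=m_n$ and $g'$ fixes a neighbourhood of $z$. The half-apartment $\{\gamma_n\leq m_n\}$ contains the $y_t$ for $t$ slightly less than $t_{n+1}$, so $\gamma_n\in\Phi_+$. There are two cases.
\begin{itemize}
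\item[(a)] If $C_n$ is below $M_n$, it is fixed by $x_{-\gamma_n}(s)$. We set $g_{n+1}=g'$ and $C_{n+1}=C_n$.
\item[(b)] If $C_n$ is above $M_n$, then $x_{-\gamma_n}(s).C_n=x_{\gamma_n}(s').(r_{M_n}.C_n)$ by \eqref{e_fold}. We set $g_{n+1}=g'x_{\gamma_n}(s')$ and $C_{n+1}=r_{M_n}.C_n$.
\end{itemize}
In both cases $g_{n+1}$ fixes the points near $z$ which are above $M_n$, as required.

\medskip\noindent\emph{Step 2: case (b) occurs finitely often.} By Lemma~\ref{l_monotone}, $L(C_n)\geq L(\rho_{+\infty}(C_x))$ for all $n$. By Lemma~\ref{l_length}, $L(C_n)$ decreases by at least $1$ in case (b), and it is unchanged in case (a).

\medskip\noindent\emph{Step 3: leaving the closed Tits cone gives 2.} Suppose that $g_n$ fixes $y_t$ for some $n$ and some $t<0$ with $\mu_n-y_t\notin\Tb$. Choose $a\in\mu_n+w_n.C^v_f$ so close to $\mu_n$ that $a-y_t\notin\Tb$ and $g_n.a\in\fq^+$. Then $y'=y_t$ and $x'=g_n.a$ lie in $g_n.\A$, and 2 holds by Proposition~\ref{p_preorder}. So we assume from now on that
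\begin{equation}\label{e_inside}
\mu_n-y_t\in\Tb\quad\text{whenever }t<0\text{ and }g_n\text{ fixes }y_t.
\end{equation}

\noindent\emph{Step 4: the construction stops.} Suppose that it does not. Then $t_n$ increases to a limit $t_\infty\leq0$. By Step 2 there is $n_0\geq1$ such that, for $n\geq n_0$, we are in case (a) and $C_n=C(\mu,w)$ is constant. By \eqref{e_inside}, the vector $v=\mu-y_{t_\infty}$ belongs to $\Tb$.

Let $n\geq n_0$. We have $\gamma_n(y_{t_\infty})>m_n$, and $C(\mu,w)$ is below $M_n$. By \eqref{e_below}, either $\gamma_n(v)\leq-1/e$ or $w^{-1}.\gamma_n\in\Phi_-$. By Lemma~\ref{l_cone}~(3), only finitely many positive real roots satisfy one of these conditions. For each of them, only finitely many walls meet the segment $[y_{t_{n_0}},y_{t_\infty}]$. But the $M_n$ meet this segment at pairwise distinct points, a contradiction.

So $t_n<0\leq t_{n+1}$ for some $n$. Then $g_n$ fixes $y$, and $\mu_n-y\in\Tb$ by \eqref{e_inside}. As $x=g_n.\mu_n$, assertion 1 holds.
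\end{proof}

\begin{Theorem}\label{t_crossing}
Assume that $A$ is indefinite. Let $x,y\in\I$ be such that $y\not\preceq x$. Let $\fq^-$ be a negative sector based at $y$ and $\fq^+$ a positive sector based at $x$. Then there exist $y'\in\fq^-$ and $x'\in\fq^+$ which lie in a common apartment and satisfy $y'\not\preceq x'$.
\end{Theorem}

\begin{proof}
Write $\fq^+=g.(a+C^v_f)$. By the continuity statement of Lemma~\ref{l_cells}, we have $y\not\preceq g.a_1$ for all $a_1\in\A$ near $a$. Choose such an $a_1\in a+C^v_f$ which is rational, and apply Proposition~\ref{p_crossing} to the sector $g.(a_1+C^v_f)\subset\fq^+$.
\end{proof}

\begin{Remark}
If $y\preceq x$, then the second case of Proposition~\ref{p_crossing} is excluded by transitivity. So in indefinite type, $y\preceq x$ with $x$ rational implies that $x$ and $y$ lie in a common apartment. This extends \cite[Th\'eor\`eme 5.9]{Rma} to the closure of the Tits cone, for such $x$.
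\end{Remark}

\section{Matrix coefficients}\label{s_coeff}

In this section $V$ is a unitary representation of $(G,\sT)$. A vector is \textbf{smooth} if its stabilizer is open. We prove that two smooth vectors are orthogonal as soon as their positions in $\I$ are incompatible with $\preceq$.

We replace integration over compact subgroups by the Alaoglu-Birkhoff principle: for any subgroup $H$, the orthogonal projection of $v$ onto $V^H$ is the element of least norm in the closed convex hull of $H.v$. Applying it to the $\cV_{n\lambda}$ shows that smooth vectors are dense.

\subsection{An estimate in rank one}

\begin{Lemma}\label{l_SL2}
Let $\gamma\in\Phi$, $k\in\Z$ and $c,l,p\in\N^*$. Let $v\in V$ be fixed by $U_{-\gamma,k}$ and by $\gamma^\vee(1+\qp^c\cO)$. Let $v'\in V$ be fixed by $U_{\gamma,-k-l}$. Then
\[\big|\langle v,v'\rangle-\langle\gamma^\vee(\qp^p).v,v'\rangle\big|\leq8p\sqrt{\frac{c+1}{l}}\ \|v\|\,\|v'\|.\]
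\end{Lemma}

\begin{proof}
Let $E_m$ be the projection onto the vectors fixed by $U_{\gamma,m}$. These projections increase with $m$. Consider the integers $m=-k-j(c+1)$, for $0\leq j\leq l/(c+1)$. The corresponding vectors $(E_m-E_{m-c-1})v$ are pairwise orthogonal. So for one of these integers,
\[\delta:=\|E_mv-E_{m-c-1}v\|\leq\sqrt{(c+1)/l}\ \|v\|.\]
Fix this $m$, which satisfies $-k-l\leq m\leq-k$, and set $\xi=E_mv$.

The set $J=U_{\gamma,m}\,U_{-\gamma,c-m}\,\gamma^\vee(1+\qp^c\cO)$ is a group. Indeed it is the image in $G$ of
\[\SL_2(\cK)\cap\begin{pmatrix}1+\qp^c\cO&\qp^m\cO\\ \qp^{c-m}\cO&1+\qp^c\cO\end{pmatrix}.\]
As $c-m\geq k$, we have $J.v=U_{\gamma,m}.v$. By the Alaoglu-Birkhoff principle, $\xi$ is fixed by $J$, hence by $U_{-\gamma,c-m}$. On the other hand, every element of $U_{\gamma,m-c-1}$ moves $\xi$ by at most $2\delta$. So if $\omega(s)\in\{m-c-1,m-c\}$, then $n(s)=x_\gamma(s)x_{-\gamma}(-s^{-1})x_\gamma(s)$ moves $\xi$ by at most $4\delta$. Since $\gamma^\vee(\qp)=n(\qp s)n(s)^{-1}$, the element $t=\gamma^\vee(\qp^p)$ satisfies $\|t.\xi-\xi\|\leq8p\delta$.

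Finally $E_mv'=E_{m+2p}v'=v'$ and $tE_m=E_{m+2p}t$. Hence $\langle\xi,v'\rangle=\langle v,v'\rangle$ and $\langle t.\xi,v'\rangle=\langle t.v,v'\rangle$, and the lemma follows.
\end{proof}

\begin{Lemma}\label{l_Mautner}
A vector of $V$ which is fixed by one of the groups $U_{\pm\alpha_i}$ is fixed by $G'$.
\end{Lemma}

\begin{proof}
Let $\xi$ be fixed by $U_\beta$, with $\beta=\pm\alpha_i$, and let $t=\beta^\vee(\qp)$. Apply Lemma~\ref{l_SL2} with $v$ smooth, $v'=\xi$, $p=1$ and $l\to\infty$. We get $\langle v,\xi\rangle=\langle t.v,\xi\rangle$ for all smooth $v$, so $t$ fixes $\xi$.

Let $\beta'=\pm\alpha_j$ with $\alpha_j(\alpha_i^\vee)\neq0$, and $u\in U_{\beta'}$. Then $t^nut^{-n}$ tends to $1$ as $n\to+\infty$ or as $n\to-\infty$. As $\|u.\xi-\xi\|=\|t^nut^{-n}.\xi-\xi\|$, the element $u$ fixes $\xi$. Since $A$ is indecomposable, repeating the argument shows that all the $U_{\pm\alpha_j}$ fix $\xi$.
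\end{proof}

\subsection{Past and future of an open subgroup}\label{ss_past}

For an open subgroup $H$ of $G$ we set
\begin{align*}
\Past(H)&=\{y\in\I\mid G_y\cap U^+(d)\subset H\text{ for some }d\},\\
\Fut(H)&=\{x\in\I\mid G_x\cap U^-(d)\subset H\text{ for some }d\}.
\end{align*}
These sets are stable under $\Ain$ and increase with $H$. By \eqref{e_deep}, we have $\Past(gHg^{-1})=g.\Past(H)$ and $\Fut(gHg^{-1})=g.\Fut(H)$.

We say that $H$ is \textbf{later than} $y$ if $\Past(H)$ contains a negative sector based at $y$, and \textbf{earlier than} $x$ if $\Fut(H)$ contains a positive sector based at $x$. It is \textbf{centred at} $x$ if it is both later and earlier than $x$. We apply the same words and notation to a smooth vector, through its stabilizer.

\begin{Lemma}\label{l_examples}
\begin{enumerate}
\item For $x\in\I$, the group $G_x$ is centred at $x$.
\item For $n\geq1$, the group $K_n$ is centred at $0$. So is $K_I$.
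\item For $\lambda\in Y\cap C^v_f$, the group $\cV_\lambda$ is later than $-\lambda$ and earlier than $\lambda$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By (M3), $U^+\cap G_z\subset U^+\cap G_a$ if $z\in a-C^v_f$, and symmetrically for $U^-$. This gives 1) and 3). Let $z\in-C^v_f$ and $u\in G_z\cap U^+(d)$. All the coordinates of $u$ have valuation at least $d\min_i|\alpha_i(z)|$. So $u\in K_n$ if $d$ is large. The same argument applies to $U^-$, and $K_I\supset K_1$.
\end{proof}

\subsection{The orthogonality theorem}

We begin with two points of the same apartment. Here $A$ may be affine.

\begin{Proposition}\label{p_flat}
Assume that $V^{G'}=0$. Let $v,v'$ be smooth vectors and let $a,b\in\A$. If $b\in\Past(v)$, $a\in\Fut(v')$ and $a-b\notin\Tb$, then $\langle v',v\rangle=0$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{l_cone}~(1), there are $\gamma_j\in\Phi_+$ with $\gamma_j(b-a)\to+\infty$. Their heights tend to infinity. So for $j$ large, $v$ is fixed by $U_{\gamma_j}\cap G_b$ and $v'$ is fixed by $U_{-\gamma_j}\cap G_a$. These two groups are $U_{\gamma_j,-k_j-l_j}$ and $U_{-\gamma_j,k_j}$, where $k_j=\lceil\gamma_j(a)\rceil$ and $l_j\geq\gamma_j(b-a)-2$. By \ref{ss_topology}, $v'$ is also fixed by $\gamma_j^\vee(1+\qp^c\cO)$, with $c$ independent of $j$.

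Set $p_j=\lfloor l_j^{1/4}\rfloor$ and $t_j=\gamma_j^\vee(\qp^{p_j})$. Lemma~\ref{l_SL2}, with the roles of $v$ and $v'$ exchanged, gives
\[\langle v',v\rangle=\lim_{j\to\infty}\langle t_j.v',v\rangle.\]
As $\gamma_j(\gamma_j^\vee)=2$, some simple root is positive on $\gamma_j^\vee$. After passing to a subsequence, there is $i$ with $\alpha_i(\gamma_j^\vee)\geq1$ for all $j$. Let $m$ be such that $U_{-\alpha_i,m}$ fixes $v'$. Then $U_{-\alpha_i,m-p_j}$ fixes $t_j.v'$. Let $F_j$ be the projection onto the vectors fixed by this group. We have
\[|\langle t_j.v',v\rangle|\leq\|v'\|\,\|F_jv\|.\]
As $p_j\to\infty$, the vector $F_jv$ tends to the projection of $v$ onto the $U_{-\alpha_i}$-fixed vectors. This projection is $0$ by Lemma~\ref{l_Mautner}.
\end{proof}

\begin{Theorem}\label{t_orthogonality}
Assume that $A$ is indefinite and that $V^{G'}=0$. Let $x,y\in\I$. Let $v$ be a smooth vector later than $y$ and $v'$ a smooth vector earlier than $x$. If $\langle v,v'\rangle\neq0$, then $y\preceq x$.
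\end{Theorem}

\begin{proof}
Suppose that $y\not\preceq x$. By Theorem~\ref{t_crossing} there are $g\in G$ and $a,b\in\A$ such that $g.b\in\Past(v)$, $g.a\in\Fut(v')$ and $a-b\notin\Tb$. Apply Proposition~\ref{p_flat} to $g^{-1}.v$ and $g^{-1}.v'$.
\end{proof}

\section{Classification of unitary representations}\label{s_dual}

In this section $A$ is indefinite, except in Remark~\ref{r_affine}. We deduce Theorems~\ref{t_intro_dual} and \ref{t_intro_all} from Theorem~\ref{t_orthogonality}. Since $G'$ is normal with abelian quotient, every unitary representation is the sum of a representation of $G/G'$ and of a representation without nonzero $G'$-fixed vectors. An irreducible one is thus either a character or has no such vector.

\subsection{Induction from the stabilizer of a point}

Let $x\in\I$. If $V$ is a unitary representation of $G$ or of the open subgroup $\tilde G_x$, we denote by $V_x$ the closed span of the smooth vectors centred at $x$. Unitary induction is denoted by $\Ind$.

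\begin{Theorem}\label{t_imprimitivity}
\begin{enumerate}
\item Let $V$ be a unitary representation of $G$ with $V^{G'}=0$. If $y\notin x+\Ain$, then $V_x$ and $V_y$ are orthogonal.
\item The functors $\Sigma\mapsto\Ind_{\tilde G_x}^G\Sigma$ and $V\mapsto V_x$ are mutually inverse equivalences between:
\begin{itemize}
\item the unitary representations $\Sigma$ of $\tilde G_x$ such that $\Sigma=\Sigma_x$;
\item the unitary representations $V$ of $G$ which are generated by $V_x$ and satisfy $V^{G'}=0$.
\end{itemize}
In particular they preserve irreducibility.
\item If $V$ is as in 2 and $y\notin G.x+\Ain$, then $V_y=0$.
\end{enumerate}
\end{Theorem}

\begin{proof}
1) If a vector centred at $x$ is not orthogonal to a vector centred at $y$, then $y\preceq x$ and $x\preceq y$ by Theorem~\ref{t_orthogonality}. Apply Proposition~\ref{p_preorder}~(2).

2) Let $V$ be in the second category. We have $g.V_x=V_{g.x}$, and $V_x$ depends only on $x+\Ain$. So $V_x$ is stable under $\tilde G_x$, and by 1) the spaces $g.V_x$, for $g\in G/\tilde G_x$, are pairwise orthogonal. They generate $V$, hence $V=\Ind_{\tilde G_x}^GV_x$. The stabilizer of a nonzero vector of $V_x$ is contained in $\tilde G_x$, so $V_x$ is in the first category.

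Conversely let $\Sigma$ be in the first category, and let $V=\bigoplus_{g\in G/\tilde G_x}g.\Sigma$ be the induced representation. It is continuous since $\tilde G_x$ is open. The $G'$-orbits in $G/\tilde G_x$ are infinite, because $G'$ is normal and contains the $\alpha_i^\vee(\qp^n)$, which translate $\A$ in a direction not in $\Ain$. Therefore $V^{G'}=0$. We have $g.\Sigma\subset V_{g.x}$ for all $g$, so 1) gives $V_x=\Sigma$.

Finally, a bounded $G$-morphism $V\to V'$ sends $V_x$ to $V'_x$ and is determined by this restriction, and every bounded $\tilde G_x$-morphism can be induced.

3) By 1), $V_y$ is orthogonal to all the $g.V_x$.
\end{proof}

\begin{Corollary}\label{c_depth}
Let $n\geq1$. The functors $\Ind_{K\cZ}^G$ and $V\mapsto V^{K_n}$ are mutually inverse equivalences between the unitary representations of $\fG^{\min}(\cO/\qp^n\cO)\times\Yin$ and the unitary representations $V$ of $G$ which are generated by $V^{K_n}$ and satisfy $V^{G'}=0$.

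In particular, the irreducible unitary representations of $G$ of dimension $>1$ with a nonzero $K$-fixed vector are the $\Ind_{K\cZ}^G(1\otimes\chi)$, where $\chi$ is a unitary character of $\Yin$.
\end{Corollary}

\begin{proof}
The group $K_n$ is normal in $\tilde G_0=K\cZ$, and the quotient is $\fG^{\min}(\cO/\qp^n\cO)\times\Yin$. By Lemma~\ref{l_examples}, $V^{K_n}\subset V_0$. If $V^{K_n}$ generates $V$, then $V=\Ind_{K\cZ}^GV^{K_n}$ by Theorem~\ref{t_imprimitivity}~(1). If $K_n$ acts trivially on $\Sigma$, then $\Sigma=\Sigma_0$, and $V=\Ind_{K\cZ}^G\Sigma$ satisfies $\Sigma\subset V^{K_n}\subset V_0=\Sigma$.

For the last assertion, note that $V^K\subset V^{K_1}$, and that an irreducible representation of $\fG(\kk)\times\Yin$ with a nonzero $\fG(\kk)$-fixed vector is trivial on $\fG(\kk)$.
\end{proof}

If $\det A\neq0$ and $Y$ is the coroot lattice, then $G=G'$ and $\Yin=0$. The spherical unitary dual then consists of the trivial representation and $\ell^2(G/K)$.

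\subsection{Iwahori-fixed vectors}

Assume that $\cK$ is local, with residue cardinality $q$. The double cosets of $K_I$ in $K\cZ$ are finite unions of cosets. They span the subalgebra $\cH_0=\cH_q(W^v)\otimes\C[\Yin]$ of $\cH_I$, where $\cH_q(W^v)$ is the Hecke algebra of $(\fG(\kk),\fB(\kk))$. For any unitary representation $V$, this subalgebra acts on $V^{K_I}$ by the usual finite sums.

Let $P$ be the projection onto $V^{K_I}$. If $K_IgK_I/K_I$ is finite, the characteristic function $T_g$ of $K_IgK_I$ acts as $|K_IgK_I/K_I|\,PgP$. For a general $g$, the operator $PgP$ is thus the average over the double coset.

\begin{Corollary}\label{c_Hecke}
\begin{enumerate}
\item If $V^{G'}=0$, then $PgP=0$ for all $g\in G\setminus K\cZ$.
\item Let $V$ be irreducible of dimension $>1$, with $V^{K_I}\neq0$. Then the $\cH_0$-module $V^{K_I}$ is topologically irreducible and determines $V$. The modules obtained are exactly the nonzero $\sigma^{\fB(\kk)}\otimes\chi$, where $\sigma$ is an irreducible unitary representation of $\fG(\kk)$ and $\chi$ is a unitary character of $\Yin$.
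\end{enumerate}
\end{Corollary}

\begin{proof}
1) By Lemma~\ref{l_examples}, $V^{K_I}\subset V_0$ and $g.V^{K_I}\subset V_{g.0}$. Apply Theorem~\ref{t_imprimitivity}~(1).

2) By Corollary~\ref{c_depth} with $n=1$, we have $V=\Ind_{K\cZ}^G(\sigma\otimes\chi)$ and $V^{K_I}=\sigma^{\fB(\kk)}\otimes\chi$, and every pair $(\sigma,\chi)$ with $\sigma^{\fB(\kk)}\neq0$ occurs. By 1), all the $PgP$ lie in the image of $\cH_0$. A nonzero closed submodule $M$ generates $V$ and is stable under the $PgP$, so $M=PV$. For $v\in V^{K_I}$, the coefficient $\langle g.v,v\rangle=\langle PgP.v,v\rangle$ is determined by the module. If $v\neq0$, this coefficient determines $V$.
\end{proof}

\begin{Remark}\label{r_affine}
\begin{enumerate}
\item In affine type one still has $PgP=0$ for $g\in G^+\setminus K\cZ$, when $V^{G'}=0$. Indeed $g\in KtK$, where $\nu(t)\in\T\setminus\Ain$, and then $-\nu(t)\notin\Tb$ by \cite[Proposition 5.8]{Kac}. Apply Proposition~\ref{p_flat} with $b=\nu(t)-\lambda$ and $a=\lambda$, for a small $\lambda\in C^v_f$. It shows that $t.V^{K_1}$ is orthogonal to $V^{K_1}$.

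\item So, in both types, suppose that $V^{G'}=0$ and that $\cH_I$ acts on $V^{K_I}$, with each $T_g$ acting as a multiple of $PgP$. Then $T_\lambda$ acts as $0$ for every $\lambda\in Y\cap C^v_f$. But $T_\lambda$ is invertible on the finite-dimensional $\C[Y]$-submodules of $I_\tau$, whose union is $I_\tau$ \cite[Section 2]{Hps}. Hence no nonzero subquotient of a principal series module occurs in $V^{K_I}$.
\end{enumerate}
\end{Remark}

\subsection{Cuspidality, property (T) and open subgroups}

\begin{Corollary}\label{c_cuspidal}
Let $V$ be a unitary representation of $G$ with $V^{G'}=0$.
\begin{enumerate}
\item Let $v,v'$ be fixed by $\cV_\lambda$. If $\langle g.v,v'\rangle\neq0$, then $g.(-\lambda)\preceq\lambda$ and $-\lambda\preceq g.\lambda$.
\item Assume that $\cK$ is local. Let $J\subset I$ be of finite type and $L_J=\langle T,U_{\pm\alpha_j}\mid j\in J\rangle$. If $v,v'$ are smooth, then $g\mapsto\langle g.v,v'\rangle$ has compact support modulo $\cZ$ on $L_J$.
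\item Assume that $\cK$ is local. There are a compact subset $Q$ of $G'$ and $\epsilon>0$, independent of $V$, such that $\max_{g\in Q}\|g.v-v\|\geq\epsilon\|v\|$ for all $v\in V$. Thus $(G,G')$ has property (T).
\end{enumerate}
\end{Corollary}

\begin{proof}
1) This follows from Theorem~\ref{t_orthogonality} and Lemma~\ref{l_examples}~(3).

2) Choose $\lambda$ such that $\cV_\lambda$ fixes $v$ and $v'$. If $t\in T$ and $\langle t.v,v'\rangle\neq0$, then by 1)
\[\nu(t)\in(2\lambda-\Tb)\cap(-2\lambda+\Tb).\]
This closed convex set has recession cone $\Ain$ by Lemma~\ref{l_cone}~(3), so it is compact modulo $\Ain$. Hence $t$ lies in finitely many cosets of $\fT(\cO)\cZ$.

The group $L_J$ is the group of $\cK$-points of a split reductive group. By the Iwahori factorization, its small congruence subgroups lie in any given $\cV_\lambda$, so the inclusion $L_J\to G$ is continuous. Write its Cartan decomposition as $L_J=L_0TL_0$, with $L_0$ compact. The orbits $L_0.v$ and $L_0.v'$ are finite sets of smooth vectors, and we apply the case of $T$ to each pair.

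3) Let $\varphi:\SL_2(\cK)\to G'$ be the continuous morphism associated with a simple root. By the argument of 2), the coefficients of smooth vectors have compact support on $\SL_2(\cK)$. So $V\circ\varphi$ is weakly contained in the regular representation. As $\SL_2(\cK)$ is not amenable, there are a compact set $Q_0\subset\SL_2(\cK)$ and $\epsilon>0$ such that no representation weakly contained in the regular one has a $(Q_0,\epsilon)$-invariant unit vector. Take $Q=\varphi(Q_0)$.
\end{proof}

\begin{Corollary}\label{c_subgroups}
Let $H$ be an open subgroup of $G$ which does not contain $G'$. If $H$ is later than $y$ and earlier than $x$, then $h.y\preceq x$ for all $h\in H$. If $H$ is centred at $x$, then $H\subset\tilde G_x$. The latter applies if $H\supset G_x$, or if $H\supset K_n$ and $x=0$.
\end{Corollary}

\begin{proof}
In $\ell^2(G/H)$, the characteristic function of $H$ is not fixed by $G'$. So its component $v$ orthogonal to the $G'$-fixed vectors is nonzero, and it is fixed by $H$. Apply Theorem~\ref{t_orthogonality} and Theorem~\ref{t_imprimitivity}~(1) to $h.v=v$ and $v$.
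\end{proof}

\section{Smooth principal series}\label{s_principal}

In this section $A$ is affine or indefinite. We prove Theorem~\ref{t_intro_ps}, and then show that Section~\ref{s_dual} does not extend to affine type.

\subsection{The representation generated by the Iwahori-fixed vector}

Let $\chi:B\to\C^*$ be a character which is trivial on $U^+\fT(\cO)$. In the notation of \cite{Htop}, $\chi=\tau\delta^{1/2}$. Let $\widehat{I(\tau)}$ be the space of all functions $f:G\to\C$ such that $f(bg)=\chi(b)f(g)$ for $b\in B$, on which $G$ acts by right translation. As $B\cap K\subset U^+\fT(\cO)$, there is a function $f_\tau\in\widehat{I(\tau)}$ which vanishes outside $BK_I$ and satisfies $f_\tau(bk)=\chi(b)$ for $k\in K_I$. The group $K_I\cZ$ acts on $f_\tau$ through a character $\chi_0$, which depends only on $\chi|_\cZ$.

\begin{Lemma}\label{l_germ}
Let $g\in G\setminus K\cZ$. Then $K_I\cap U^-(d)\neq gK_Ig^{-1}\cap U^-(d)$ for every $d$.
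\end{Lemma}

\begin{proof}
Let $H$ be the set of $h\in G$ such that $K_I\cap U^-(d)=hK_Ih^{-1}\cap U^-(d)$ for some $d$, or equivalently for all large $d$. By \eqref{e_deep}, $H$ is a subgroup. By \eqref{e_deep} and \eqref{e_Iwahori}, we may replace $K_I$ by $K_1$ in its definition. So $H\supset K\cZ$.

Let $h=ut\in H$, with $u\in U^-$ and $t\in T$. For $\gamma\in\Phi_+$ of large height, $hx_{-\gamma}(\qp)h^{-1}$ lies in $hK_1h^{-1}\cap U^-(\htt(\gamma))$, hence in $U_I^-$. Its coordinate at $-\gamma$ is $\gamma(t)^{-1}\qp$, so $\omega(\gamma(t))\leq0$. The same argument for $h^{-1}$ gives the opposite inequality. By Lemma~\ref{l_cone}~(2), $\nu(t)\in\Ain$.

Since $G=U^-TK$ and $H\supset K$, this shows that $\rho_{-\infty}(H.0)\subset\Ain$. As $H$ contains the $\tilde r_i$, Lemma~\ref{l_separation} gives $H.0\subset\Ain$. Therefore $H=K\cZ$.
\end{proof}

\begin{Lemma}\label{l_shadows}
Let $g_1,\ldots,g_m\in G$ have pairwise distinct images in $G/K_I\cZ$, with $m\geq1$. Then some element of $G$ belongs to exactly one of the sets $\Omega_i=g_iK_IB$.
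\end{Lemma}

\begin{proof}
Choose an element which belongs to the least possible positive number of the $\Omega_i$. After a left translation we may assume that it is $1$. Let $S=\{i\mid1\in\Omega_i\}$. For $i\in S$ we may assume that $g_i\in B$.

Let $u\in U^-(d)$ and set $u_i=g_i^{-1}ug_i$. By \eqref{e_deep}, all the $u_i$ lie in $U^-(d')$, where $d'$ is as large as we like if $d$ is large. By \eqref{e_Iwahori},
\[u\in\Omega_i\iff u_ig_i^{-1}\in U_I^-B.\]
Recall also that $U^-\cap B=\{1\}$.

Let $i\notin S$. We claim that $u\notin\Omega_i$ if $d$ is large. This is clear if $g_i^{-1}\notin U^-B$. Otherwise $g_i^{-1}\in u'B$ with $u'\in U^-\setminus U_I^-$. Some coordinate of $u'$ is not divisible by $\qp$, and $u_iu'$ has the same coordinate if $d'$ is large. So $u_iu'\notin U_I^-$, which proves the claim.

Let $i\in S$. Then $u\in\Omega_i$ if and only if $u_i\in U_I^-$, that is, if and only if $u\in g_iK_Ig_i^{-1}$.

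Suppose that $S$ contains two elements $i\neq j$. As $B\cap K\cZ\subset K_I\cZ$, we have $g_i^{-1}g_j\notin K\cZ$. By Lemma~\ref{l_germ} and \eqref{e_deep}, for every $d$ there is $u\in U^-(d)$ lying in exactly one of $g_iK_Ig_i^{-1}$ and $g_jK_Ig_j^{-1}$. For $d$ large, this $u$ belongs to at least one and to fewer than $|S|$ of the sets $\Omega_1,\ldots,\Omega_m$. This is a contradiction, so $|S|=1$.
\end{proof}

\begin{Theorem}\label{t_principal}
The subrepresentation of $\widehat{I(\tau)}$ generated by $f_\tau$ is isomorphic to the compactly induced representation $\ind_{K_I\cZ}^G\chi_0$, and it is reducible. Consequently no irreducible subrepresentation of $\widehat{I(\tau)}$ contains $\widehat{I(\tau)}^{K_I}$, or even $f_\tau$.
\end{Theorem}

\begin{proof}
We have $(g.f_\tau)(h^{-1})\neq0$ if and only if $h\in gK_IB$. By Lemma~\ref{l_shadows}, translates of $f_\tau$ by elements which are distinct in $G/K_I\cZ$ satisfy no linear relation whose coefficients are all nonzero. They are therefore linearly independent, which gives the isomorphism.

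The character $\chi_0$ extends to $K\cZ$, trivially on $K$. This gives a surjection from $\ind_{K_I\cZ}^G\chi_0$ onto $\ind_{K\cZ}^G\chi_0$. Its kernel is nonzero since $K_I\cZ\neq K\cZ$.
\end{proof}

\subsection{Example of affine $\SL_2$}

The hypothesis of indefinite type enters Section~\ref{s_crossing} through Lemma~\ref{l_cone}~(3), and it cannot be removed. Let $\cK$ be local and let $G=\SL_2(\cK[u,u^{-1}])\rtimes\cK^*$, as in \cite[5.4]{Htop}. Its simple coroots are not free, but what follows can be pulled back to the central extension in which they are. Set
\[f=\qp^{-1}(u^{q-1}-1),\qquad R=\cO[u,u^{-1},f].\]
The ring $R$ is stable under $u\mapsto zu$ for $z\in\cO^*$. It does not contain $\qp^{-1}$, as one sees by evaluating at $u=1$. So $H=\SL_2(R)\rtimes\cO^*$ is a subgroup which contains $K$, and $H\cap G'$ has infinite index in $G'$. However $H$ contains $g=\left(\begin{smallmatrix}1&f\\0&1\end{smallmatrix}\right)$, which is not in $K\cZ$.

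Thus Corollary~\ref{c_subgroups} fails for $G$. Moreover $\ell^2(G/H)$ has no nonzero $G'$-fixed vector, and it has a $K$-fixed unit vector $v$ with $\langle g.v,v\rangle=1$. So Corollaries~\ref{c_depth} and \ref{c_Hecke} fail as well. To see directly that Theorem~\ref{t_intro_dual}~(2) fails, one may decompose this representation into irreducible ones: a set of positive measure of the constituents has a nonzero vector fixed by both $K$ and $g$, and none outside a null set is a character. What survives in affine type is Remark~\ref{r_affine} and Theorem~\ref{t_principal}.

\end{document}
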